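# Spin-exchange gates between thermal two-electron atoms in optical tweezer arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisional gates entangle neutral atoms without Rydberg excitation, but they have so far required ground-state cooling. If the atoms approach along a line, the gate error is at least linear in the probability $p$ of a transverse vibrational excitation. We show that control of the relative position of two harmonic traps removes this requirement, in three dimensions and for the exact $s$-wave contact interaction. An adiabatic approach along three perpendicular axes gives a $\sqrt{\rm SWAP}$ gate with thermal error at most $3.6p^2$, for any two distinct scattering lengths. In a sufficiently weak trap, sampling the relative position over a ball gives any desired error $\varepsilon$ at any mean occupation $\bar n$. For $\bar n\ge1$ this takes a time $O(t_0[\bar n\ln(1/\varepsilon)]^{3/2})$, where $t_0$ is the ground-state gate time. We prove that this scaling is optimal. We also prove that, at fixed error and with freely chosen scattering lengths, the shortest gate time scales as $\bar n^2/\omega$, where $\omega$ is the trap frequency.

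**Keywords:** spin-exchange gates; optical tweezer arrays; two-electron atoms; thermal motion; quantum speed limits

## I. Introduction

Controlled collisions were among the first mechanisms proposed for entangling neutral atoms [1–3]. Pagano, Scazza and Foss-Feig built a tweezer architecture on this idea, using spin exchange between the clock states of $^{87}$Sr or $^{173}$Yb [4]. Lattice experiments have since reached an entangling fidelity of $99.75(6)\%$ [5] and a loss-corrected SWAP fidelity of $99.91(7)\%$ [6]. Theory has produced faster gates [7, 8] and has analyzed their robustness to control errors [9].

These schemes start from the motional ground state. Ref. [3] requires a mean excitation below $0.01$, Ref. [4] finds an error linear in the excited population, and a recent review describes near-ground-state cooling as a prerequisite for high fidelity [10].

The closest exception is due to Calarco *et al.* [2]. They showed that the phase of a constant-velocity collision does not depend on the wave-packet shape along the direction of motion, but the transverse motion must still be cooled. Collisions of fully thermal atoms have produced entanglement, with a probability of about $0.37$ and not as a gate [11]. For polar molecules, special geometries cancel the leading thermal variation of the dipolar coupling [12]. The contact interaction poses a further problem, because it does not act at all on wavefunctions with a node at the collision point.

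In this work, we overcome this problem by moving the collision point through the wave packet. Section II defines the architecture. Section III derives the error floor of the usual geometry and presents two gates that break it, one for imperfectly cooled atoms and one for arbitrary temperature. Section IV shows that the second gate has optimal duration. The derivations are in the Appendices.

## II. Architecture

We retain the encoding of Ref. [4]. Each qubit is a pair of nuclear spin states, and neighboring atoms occupy the clock states $|g\rangle$ and $|e\rangle$. Their traps can then be moved independently with tune-out light [13]. We take both traps to be harmonic and isotropic with frequency $\omega$, and assume that their separation $\mathbf X(t)$ is controlled in three dimensions. The optical switch beam of Ref. [4] is not needed.

The center of mass decouples from the spins. We use units $\hbar=\mu=\omega=1$, where $\mu$ is the reduced mass, so the unit of length is $\ell=\sqrt{\hbar/\mu\omega}$. In the nuclear singlet ($\sigma=s$) and triplet ($\sigma=t$) channels, the relative motion obeys

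$$H_\sigma(t)=-\tfrac12\nabla^2+\tfrac12|\mathbf r-\mathbf X(t)|^2+g_\sigma\,\delta(\mathbf r)\,\partial_r r,\qquad g_\sigma=2\pi a_\sigma. \tag{1}$$

The last term stands for the boundary condition $\psi\propto1-a_\sigma/r$ at $r\to0$ [14]. We set

$$\Delta=a_s-a_t,\qquad a=\max(|a_s|,|a_t|),\qquad \alpha=a/\Delta .$$

We take $\Delta>0$; the opposite sign produces the inverse gate. To first order in $a$, two ground-state atoms in a common trap complete a $\sqrt{\rm SWAP}$ in the time $t_0=\pi^{3/2}/(4\Delta)$, which is the time $h/8V_{\rm ex}$ of Ref. [4].

The motion starts in a thermal state $\rho$ with occupation $\bar n$ per mode. Let $\Pi_N$ project on the shell with $N$ quanta of the centered oscillator $H_{\rm osc}$. Then

$$\rho=\sum_N(1-p)^3p^N\,\Pi_N,\qquad p=\frac{\bar n}{\bar n+1},\qquad \nu\equiv2\bar n+1 .$$

Transport without heating is standard [15]. We choose a path $\mathbf R(t)$ for the center of the wave packet and set $\mathbf X=\mathbf R+\ddot{\mathbf R}$. Up to a phase, the noninteracting propagator is then $U_0(t)=D_te^{-itH_{\rm osc}}D_0^\dagger$, where $D_t$ shifts position by $\mathbf R(t)$ and momentum by $\dot{\mathbf R}(t)$. The collisions are described by $W=D_0^\dagger U_0^\dagger UD_0$, where $U$ is the full propagator.

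The target is $U_*=P_t-iP_s=e^{-i\pi/4}(1+i\,{\rm SWAP})/\sqrt2$, with $P_\sigma$ the spin projectors. After tracing out the motion, the entanglement fidelity and the average gate error [16] are

$$\mathcal F={\rm Tr}\,\rho\,\mathcal A^\dagger\mathcal A,\qquad \mathcal A=\tfrac14{\rm Tr}_{\rm spin}(U_*^\dagger W),\qquad \varepsilon=\tfrac45(1-\mathcal F). \tag{2}$$

Without single-qubit pulses, $\mathcal A=(3W_t+iW_s)/4$, and therefore

$$\varepsilon=\tfrac3{20}\big\|(W_t-iW_s)\rho^{1/2}\big\|_2^2. \tag{3}$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $\|\cdot\|_1$ will denote the trace norm. Throughout, $C$ and $c$ are positive numerical constants whose values may change from line to line.

## III. Gate operations

### A. Approach along a line

Suppose that $\mathbf X(t)$ stays on the $x$ axis. States that are odd in $y$ or in $z$ then vanish at $\mathbf r=0$ at all times, as noted for the merged trap in Ref. [4]. Their thermal weight is $q=1-(1+p)^{-2}$.

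On these dark states, any protocol acts as a product $u_1\otimes u_2$ of single-qubit gates. For $u_{1,2}\in SU(2)$ all traces are real, so

$$\big|\tfrac14{\rm Tr}\,U_*^\dagger(u_1\otimes u_2)\big|^2=\tfrac1{32}\big[({\rm Tr}\,u_1\,{\rm Tr}\,u_2)^2+({\rm Tr}\,u_1u_2)^2\big]\le\tfrac58. \tag{4}$$

It follows that

$$\varepsilon\ge\tfrac3{10}\,q\simeq0.6\,p. \tag{5}$$

No choice of scattering lengths, motion along the line, or composite spin pulses can lower this floor. In Ref. [4], exchange acts only while the traps coincide. States odd in $x$ are then dark too, so $q=1-(1+p)^{-3}$ and the floor is about $0.9p$.

### B. Three-axis gate

We bring the atoms together and separate them three times, along $x$, $y$ and $z$, using the same slow profile $R(t)$. The axis is changed while the atoms are far apart.

During the $x$ approach, $|1_y\rangle$ and $|1_z\rangle$ are exactly dark, while $|0\rangle$ and $|1_x\rangle$ follow nondegenerate levels. Let $f_0(R)$ and $f_1(R)$ be the singlet–triplet splittings of these two levels, and let $\theta_N=\int f_N\,dt$. There is no geometric phase, because the path is retraced.

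After all three approaches, the ground state has collected the exchange phase $3\theta_0$, and each first excited state has collected $\theta_1$. All four states undergo the same gate if

$$3\theta_0\equiv\theta_1\equiv\pi/2\pmod{2\pi}. \tag{6}$$

Only the shells $N\ge2$ then contribute to Eq. (3). Their weight is $6p^2-8p^3+3p^4\le6p^2$, and $\|W_t-iW_s\|\le2$. In the adiabatic limit we obtain

$$\boxed{\ \varepsilon\le3.6\,p^2\ } \tag{7}$$

Table I compares this bound with Eq. (5).

**Table I.** Thermal error for a three-dimensional ground-state population $n_0=(1-p)^3$, rounded to two digits.

| $n_0$ | Merged trap [4], at least | Any approach along a line, at least | Three-axis gate, at most |
|---|---|---|---|
| 0.99 | $3.0\times10^{-3}$ | $2.0\times10^{-3}$ | $4.0\times10^{-5}$ |
| 0.98 | $6.0\times10^{-3}$ | $4.0\times10^{-3}$ | $1.6\times10^{-4}$ |
| 0.95 | $1.5\times10^{-2}$ | $9.9\times10^{-3}$ | $1.0\times10^{-3}$ |

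#### 1. Perturbative interactions

To first order in $a$,

$$f_0=\frac{\pi}{2t_0}e^{-R^2},\qquad f_1=2R^2f_0 .$$

Equation (6) is solved by stopping at $R=\sqrt{3/2}$ on each axis, for a total holding time $e^{3/2}t_0\simeq4.5\,t_0$. The ratio $f_1/f_0$ has nonzero slope there. Small higher-order corrections can therefore be absorbed by retuning the distance and the time.

A smooth solution is $R(t)=\sqrt{1+(t/t_1)^2}$ with $t_1=e\,t_0/(3\sqrt\pi)$. Gaussian integration gives $\theta_0=\pi/6$ and $\theta_1=3\theta_0$.

For the $^{87}$Sr parameters of Ref. [4], $\omega/2\pi=103$ kHz, $\ell\simeq48$ nm and $t_0\simeq21\,\mu$s. Then $t_1\simeq11\,\mu{\rm s}\simeq7/\omega$, and three passes of length $5t_1$ take about $0.16$ ms. These are first-order estimates, and $a/\ell\simeq0.18$ for this trap. As usual at weak coupling, the exponentially narrow crossing with the molecular level near $R=1/a_\sigma$ [17] is passed diabatically.

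A static pointing offset $\boldsymbol\delta$ changes the phases at first order. To suppress this, each hold can be split between the two sides of its axis. The ground-state phase is then multiplied by

$$\tfrac13e^{-\delta^2}\sum_i\cosh(\sqrt6\,\delta_i)=1+O(\delta^4).$$

#### 2. Strong interactions

The reduction to two phases follows from symmetry and does not use perturbation theory. It therefore also applies to $^{173}$Yb. Appendix B shows that, for any $a_s\ne a_t$, the two lowest levels that are even in $y$ and $z$ are isolated for all $R>0$. It also shows that $f_1/f_0\sim2R^2$ as $R\to\infty$.

We can thus choose two holding distances at which the vectors $(f_0,f_1)$ are linearly independent. As the two holding times range over positive values, $(\theta_0,\theta_1)$ fills a translated open cone. Such a cone contains arbitrarily large discs, so it contains a solution of Eq. (6).

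By the adiabatic theorem [18], a simple isolated level is followed with an error that vanishes as the ramps become slow. Hence Eq. (7) can be approached arbitrarily closely for all distinct scattering lengths. This existence argument gives no useful bound on the duration.

### C. Gate at arbitrary temperature

For hotter atoms we use the identity $\int d^3R\,\delta(\mathbf r-\mathbf R)=1$. It says that the contact interaction, averaged over all relative positions, is the same for every motional state. This is the three-dimensional counterpart of the observation in Ref. [2]. We realize the average by random sampling, as in randomized Hamiltonian simulation [19]:

1. Choose $\Lambda\ge1$, and draw $M$ independent uniform points $\mathbf R_j$ from the ball of radius $R_0=\sqrt{\Lambda\nu}$ and volume $\Omega$.
2. Hold $\mathbf R$ at each point for a time $\tau$.
3. Move between consecutive points in unit time, with speed and acceleration $O(R_0)$.

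The total holding time is fixed by

$$M\tau=\frac{\Omega}{4\Delta}=\frac4{3\sqrt\pi}(\Lambda\nu)^{3/2}\,t_0. \tag{8}$$

Let $\zeta=a\sqrt\nu$, which is the scattering length times the thermal wave number. There are three sources of error:

> (i) The relative coordinate can lie outside the ball, with probability at most $2^{3/2}e^{-\Lambda/2}$.
>
> (ii) The moves and the higher orders of the interaction contribute $O(\alpha\Lambda^2(1/\tau+\zeta))$.
>
> (iii) Sampling a finite number of points contributes $O(\alpha\zeta\tau)$.

Appendix C proves these bounds for the full dynamics of Eq. (1). With $\tau$ of order $\Lambda/\sqrt\zeta$, the mean error and the duration $T$ satisfy

$$\boxed{\ \mathbb E\,\varepsilon\le2e^{-\Lambda/2}+C\alpha\Lambda\sqrt\zeta,\qquad T\le C(\Lambda\nu)^{3/2}\,t_0\ } \tag{9}$$

whenever $\Lambda\sqrt\zeta\le1$. Here $T$ excludes the initial and final transport from the storage sites. By Markov's inequality, at least half of all lists $\{\mathbf R_j\}$ have at most twice the mean error. One such list can be fixed once and for all.

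To reach a mean error $\varepsilon$, we take $\Lambda=2\ln(4/\varepsilon)$ and require

$$\zeta\le c\,(\varepsilon/\alpha\Lambda)^2. \tag{10}$$

In physical units $\zeta=(a/\ell)\sqrt\nu\propto\sqrt\omega$, and slowly opening the traps preserves $\bar n$. Condition (10) can therefore be met for any fixed scattering lengths. **Arbitrarily accurate spin-exchange gates thus exist at every temperature**, without cooling, measurement or single-qubit pulses.

A static pointing offset with $\delta<R_0$ only shifts the ball. Its effect is to replace $\Lambda$ by $(R_0-\delta)^2/\nu$ in the first term of Eq. (9).

## IV. Speed limit

The growth of $T$ with temperature cannot be avoided. Shell $N$ contains about $N^2/2$ states, and at a given separation the contact interaction couples to only one of them.

Consider any protocol governed by Eq. (1), with $L$ instantaneous single-qubit pulses that leave the motion unchanged. Suppose its error is at most $\varepsilon\le1/10$, and define

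$$\nu_\varepsilon=1+2\bar n\max\{1,\tfrac1{96}\ln(1/\varepsilon)\}.$$

Suppose also that the force is bounded, $|\ddot{\mathbf R}|\le u\,\nu_\varepsilon^{3/2}$ for some $u$. Appendix D shows that, for all scattering lengths,

$$\boxed{\ T+\frac{L+1}{\nu_\varepsilon}\ge\frac{c}{1+u}\,\nu_\varepsilon^{2}\ } \tag{11}$$

If in addition $|\dot{\mathbf R}|\le u\sqrt{\nu_\varepsilon}$, then

$$\boxed{\ T+\frac{L+1}{\nu_\varepsilon}\ge\frac{c}{(1+u)^2}\,\frac{\nu_\varepsilon^{3/2}}{a}\ } \tag{12}$$

For $\bar n\ge1$, $\nu_\varepsilon$ equals $\bar n\ln(1/\varepsilon)$ up to constant factors. The gate of Section III C then has $u=O(1)$ and $L=0$. Comparing with Eq. (9), at fixed $\alpha$, $u$ and $L$, gives two conclusions.

First, under condition (10) the optimal duration is

$$T=\Theta\big(t_0\,[\bar n\ln(1/\varepsilon)]^{3/2}\big). \tag{13}$$

Second, suppose that the scattering lengths can be chosen freely and $\varepsilon$ is fixed. Saturating Eq. (10) gives $a\propto\nu^{-1/2}$, and hence $T=O(\nu^2)$. This matches Eq. (11), so for large $\bar n$ the optimal duration is

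$$T=\Theta(\bar n^2/\omega). \tag{14}$$

Not even a scattering resonance can improve this exponent.

## V. Conclusions and Outlook

We have shown that the need for ground-state cooling in collisional gates comes from the geometry of the collision. The three-axis gate replaces an error linear in $p$ by a quadratic one. At $n_0=0.99$, its thermal error is about fifty times below the floor for any approach along a line. The sampling gate works at every temperature and has the optimal duration.

These results hold for harmonic traps of equal frequency and elastic zero-range collisions. They concern the motional error and do not form a complete experimental error budget. In particular, a longer gate scatters more photons. The far-detuned $^{87}$Sr wavelengths tabulated in Ref. [4] give a total rate of about $7\,{\rm s}^{-1}$, or a scattering probability near $10^{-3}$ in $0.16$ ms.

We have not evaluated the constants in Eqs. (9)–(12), and condition (10) requires much weaker coupling than that of the 103 kHz trap. The three-axis gate is therefore the candidate for present experiments. Relaxing condition (10), and finding a fast three-axis trajectory for $^{173}$Yb, remain open problems.

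## Appendix A: Collisions during transport

Let $w$ be the interaction-picture propagator of one channel between times $t'$ and $t''$. Define

$$k(t)=\sqrt\nu+|\dot{\mathbf R}|,\qquad \beta(t)=\min\{1,ak\}\,e^{-R^2/4\nu}.$$

We prove that, for every scattering length,

$$\|(w-1)\rho\|_1\le\frac C{\nu^2}\left[\frac{\beta(t')+\beta(t'')}\nu+\int_{t'}^{t''}\beta\Big(1+\frac{|\ddot{\mathbf R}|}{\nu k}\Big)dt\right]. \tag{A1}$$

The method is to add to each free wavefunction a small singular part that enforces the boundary condition. Put

$$\kappa=\sqrt\nu-ik,\qquad G(r)=\frac{e^{-\kappa r}}r,\qquad \tilde a=\frac{a_\sigma}{1-a_\sigma\kappa},\qquad J=\tilde a\,|G\rangle\langle\mathbf 0|,$$

where $\langle\mathbf 0|\psi\rangle=\psi(\mathbf 0)$. For smooth $\psi$, the function $(1-J)\psi$ behaves near the origin as $\psi(\mathbf0)(1+\tilde a\kappa-\tilde a/r)$. This obeys the boundary condition, because $\tilde a=a_\sigma(1+\tilde a\kappa)$.

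We have $|1-a_\sigma\kappa|\ge|a_\sigma|k$ and $|1-a_\sigma\kappa|\ge k/|\kappa|\ge1/\sqrt2$. Hence

$$|\tilde a|\,k\le\sqrt2\min\{1,ak\},\qquad |\tilde a|\le\nu^{-1/2},\qquad \|r^jG\|\le C\nu^{-1/4-j/2}\quad(j=0,1,2). \tag{A2}$$

Let $H_0(t)$ be Eq. (1) without the interaction, and let $B=H_\sigma(1-J)-(1-J)H_0$. Away from the origin $\nabla^2G=\kappa^2G$, so

$$B=\tfrac12\tilde a\,|G\rangle\langle\mathbf0|(\kappa^2-\nabla^2)-\tilde a\,\big|(\tfrac12r^2-\mathbf r\cdot\mathbf X)G\big\rangle\langle\mathbf0|,$$

$$\dot J=\dot\kappa\,\big|(\tilde a^2-\tilde ar)G\big\rangle\langle\mathbf 0|,\qquad|\dot\kappa|\le|\ddot{\mathbf R}| .$$

The time derivative of $U_\sigma^\dagger(1-J)U_0$ is $U_\sigma^\dagger(iB-\dot J)U_0$. Integrating, and writing $\rho_t=D_t\rho D_t^\dagger$, gives

$$\|(w-1)\rho\|_1\le\|J\rho_{t'}\|_1+\|J\rho_{t''}\|_1+\int\big(\|B\rho_t\|_1+\|\dot J\rho_t\|_1\big)dt. \tag{A3}$$

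Each operator here is a sum of at most two rank-one terms. The trace norm of each term is a product of two vector norms.

The remaining vector norms follow from the kernel

$$\rho_t^2(\mathbf x,\mathbf y)=\frac{e^{i\dot{\mathbf R}\cdot(\mathbf x-\mathbf y)}}{\nu^3(\pi\nu')^{3/2}}\exp\Big[-\frac{|\mathbf x+\mathbf y-2\mathbf R|^2}{4\nu'}-\frac{\nu'|\mathbf x-\mathbf y|^2}4\Big],$$

where $\nu'=(\nu^2+1)/2\nu$ lies between $\nu/2$ and $\nu$. Setting $\mathbf x=\mathbf y=\mathbf0$ gives

$$\|\langle\mathbf0|\rho_t\|\le C\nu^{-9/4}e^{-R^2/2\nu}. \tag{A4}$$

Moving $\kappa^2-\nabla^2$ through the plane-wave factor turns it into $\kappa^2+|\dot{\mathbf R}|^2-2i\dot{\mathbf R}\cdot\nabla-\nabla^2$. Our choice of $\kappa$ gives $\big|\kappa^2+|\dot{\mathbf R}|^2\big|\le2\sqrt{2\nu}\,k$. Each derivative of the Gaussian contributes a factor $O(\sqrt\nu+R/\nu)$. Absorbing powers of $R/\sqrt\nu$ into the exponential, we find

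$$\|\langle\mathbf0|(\kappa^2-\nabla^2)\rho_t\|\le C\,k\,\nu^{-7/4}e^{-R^2/4\nu}. \tag{A5}$$

Now use Eqs. (A2), (A4) and (A5), together with $|\mathbf X|\le R+|\ddot{\mathbf R}|$. The integrand of Eq. (A3) is at most

$$C|\tilde a|\big(k\nu^{-2}+|\ddot{\mathbf R}|\nu^{-3}\big)e^{-R^2/4\nu},$$

and each boundary term is at most $C|\tilde a|\nu^{-5/2}e^{-R^2/4\nu}$. This proves Eq. (A1).

## Appendix B: Spectrum of displaced traps

The spectrum of displaced traps was studied in Refs. [17, 20]. Here we need estimates that are uniform in the shell number.

We center the oscillator at the origin and, after an inversion, place the collision point at $\mathbf R$. Let $E_N=N+3/2$ and $d_N=\langle\mathbf R|\Pi_N|\mathbf R\rangle$. Mehler's formula reads

$$\Phi(z)\equiv\sum_Nd_Nz^N=[\pi(1-z^2)]^{-3/2}\exp\Big(-R^2\,\frac{1-z}{1+z}\Big).$$

Take $|z|=e^{-s}$ with $s=1/(N+1)$. The exponential has modulus at most one, so the angular mean of $|\Phi|$ is at most $Cs^{-1/2}$. Cauchy's formula then bounds $d_N$.

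Define the reduced Green function $\xi_N$ and its regular part $\gamma_N$ by

$$\xi_N=\sum_{N'\ne N}\frac{\Pi_{N'}|\mathbf R\rangle}{N'-N},\qquad \xi_N(\mathbf r)=\frac1{2\pi|\mathbf r-\mathbf R|}+\gamma_N+o(1).$$

Since $\|\xi_N\|^2=\sum_{N'\ne N}d_{N'}/(N'-N)^2$, we obtain

$$d_N\le C\sqrt{N+1},\qquad\|\xi_N\|^2\le C\sqrt{N+1}. \tag{B1}$$

To bound $\gamma_N$, write $1/m=\int_0^se^{-mt}dt+e^{-ms}/m$ with $m=N'-N$. Subtracting the free Green function $\int_0^\infty(2\pi t)^{-3/2}e^{-|\mathbf r-\mathbf R|^2/2t}dt$ gives

$$\gamma_N=\int_0^s\big[e^{Nt}\Phi(e^{-t})-(2\pi t)^{-3/2}\big]dt-\int_s^\infty\frac{dt}{(2\pi t)^{3/2}}-s\,d_N+\sum_{N'\ne N}\frac{d_{N'}e^{-s(N'-N)}}{N'-N}.$$

The final sum is the angular mean of $-i(\pi-\vartheta)\Phi(z)z^{-N}$ over $z=e^{-s+i\vartheta}$, $0<\vartheta<2\pi$. The last three terms are therefore $O(\sqrt{N+1})$.

In the first term,

$$e^{Nt}\Phi(e^{-t})=(2\pi t)^{-3/2}e^{-R^2\tanh(t/2)}\big[1+O((N+1)t)\big].$$

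Using $\tanh(t/2)\le t/2$ and $\int_0^\infty(2\pi t)^{-3/2}(1-e^{-R^2t/2})dt=R/2\pi$, we find

$$|\gamma_N|\le C(\sqrt{N+1}+R),\qquad\gamma_N=-\frac R{2\pi}+O(1)\quad(R\to\infty,\ N\text{ fixed}). \tag{B2}$$

The interacting levels solve $1/g_\sigma+\mathcal G(E)=0$, where $\mathcal G(E)$ is the regular part at $\mathbf R$ of $(H_{\rm osc}-E)^{-1}|\mathbf R\rangle$. For $R>0$, both $d_0$ and $d_1=2R^2d_0$ are positive. The function $\mathcal G$ thus increases from $-\infty$ to $+\infty$ on each of the intervals $(-\infty,E_0)$ and $(E_0,E_1)$.

Each interval contains exactly one simple level. For $\mathbf R$ on the $x$ axis, these are the only levels up to $E_1$ that are even in $y$ and $z$. This proves that they are isolated.

By Eq. (B1), $\mathcal G(E_N+y)=-d_N/y+\gamma_N+O(y)$ for $|y|\le1/2$ and $N=0,1$, uniformly in $R$. At large $R$, the two levels are therefore shifted from $E_0$ and $E_1$ by

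$$y=\frac{d_N}{1/g_\sigma+\gamma_N}+O(d_N^2).$$

Their eigenvectors tend to $|0\rangle$ and $|1_x\rangle$. Equation (B2) now gives

$$f_N\sim d_N\Big(\frac1{g_t}-\frac1{g_s}\Big)\Big(\frac{2\pi}R\Big)^2,$$

so $f_1/f_0\sim2R^2$. If one scattering length vanishes, its shift is zero and the same ratio results.

## Appendix C: Error of the sampling gate

We treat one channel at a time and drop the index $\sigma$ on $g$, $W$ and $V$ until the last step.

**One hold.** Define

$$S=g\sum_N\Pi_N|\mathbf R\rangle\langle\mathbf R|\Pi_N,$$

which commutes with $H_{\rm osc}$ and $\rho$. Let $b=\Pi_N|\mathbf R\rangle/\sqrt{d_N}$. Vectors of shell $N$ orthogonal to $b$ vanish at $\mathbf R$ and evolve freely. If $d_N=0$, the whole shell does so. The operator $(w-e^{-i\tau S})\Pi_N$ thus has rank at most one.

Consider the vector

$$\psi=(1+g\gamma_N)\,b-g\sqrt{d_N}\,\xi_N .$$

Near the collision point it equals $\sqrt{d_N}\,(1-a_\sigma/|\mathbf r-\mathbf R|)$, so it obeys the boundary condition. It also satisfies $(H_\sigma-E_N)\psi=g\,d_Nb$. By Eqs. (B1) and (B2),

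$$\lambda\equiv\|\psi-b\|\le Ca(\sqrt{N+1}+R_0).$$

Since $\|(H_\sigma-E_N-gd_N)\psi\|=|g|d_N\lambda$, Duhamel's formula gives

$$\|(w-e^{-i\tau S})\Pi_N\|_1\le\lambda\,(2+|g|d_N\tau).$$

For $0\le j\le1$, we have $\sum_N(1-p)^3p^N(N+1)^j\le C\nu^{j-2}$. Summing over shells yields

$$\|(w-e^{-i\tau S})\rho\|_1\le C\nu^{-2}\zeta\sqrt\Lambda\,(1+\zeta\tau). \tag{C1}$$

**The whole sequence.** By Eq. (A1), each move has $\|(w-1)\rho\|_1\le C\nu^{-2}\zeta\sqrt\Lambda$. The Gaussian factor in $\beta$ gives the same bound for straight moves from and to the storage sites, at speed of order $R_0$.

Let $\widetilde W=\prod_je^{-i\tau S_j}$. All its factors commute with $\rho$, so in a telescoping sum the errors of the individual steps add. Equation (8) gives $M\le C\alpha\Lambda^{3/2}\nu^2/(\zeta\tau)$. Therefore

$$\|(W-\widetilde W)\rho\|_1\le C\alpha\Lambda^2(1/\tau+\zeta). \tag{C2}$$

**Averaging.** Let $\chi$ be the indicator function of the ball, and let $\bar\chi=\sum_N\Pi_N\chi\Pi_N$, so that $0\le\bar\chi\le1$. Then $\mathbb E\,S=g\bar\chi/\Omega$. Define

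$$V=e^{-i\varphi_\sigma\bar\chi},\qquad\varphi_\sigma=\frac{g_\sigma M\tau}{\Omega}=\frac{\pi a_\sigma}{2\Delta}.$$

The first-order terms of $\mathbb E\,e^{-i\tau S}$ and $e^{-i\varphi_\sigma\bar\chi/M}$ coincide. For the second-order term, Eq. (B1) and $\mathbb E\,d_N\le{\rm Tr}\,\Pi_N/\Omega$ give

$$\mathbb E\,{\rm Tr}\rho S^2=g^2\sum_N(1-p)^3p^N\,\mathbb E\,d_N^2\le Cg^2\sqrt\nu/\Omega .$$

By independence, $\mathbb E\widetilde W=(\mathbb E\,e^{-i\tau S})^M$. Telescoping once more,

$$\|(\mathbb E\widetilde W-V)\rho\|_1\le\frac{M\tau^2}2\,\mathbb E\,{\rm Tr}\rho S^2+\frac{\varphi_\sigma^2}{2M}\le C\alpha\zeta\tau. \tag{C3}$$

Choose $M=\lceil\Omega\sqrt\zeta/(4\Delta\Lambda)\rceil$. When $\Lambda\sqrt\zeta\le1$, the number being rounded exceeds $1/2$, because $\Delta\le2a$. Thus $\tau$ lies between $\Lambda/(2\sqrt\zeta)$ and $\Lambda/\sqrt\zeta$, and $T\le3M\tau$. Equations (C2) and (C3) give

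$$\mathbb E\,\|(W-V)\rho^{1/2}\|_2^2=2\,{\rm Re}\,{\rm Tr}\,V^\dagger(V-\mathbb EW)\rho\le C\alpha\Lambda\sqrt\zeta. \tag{C4}$$

**Gate error.** We have $\varphi_s-\varphi_t=\pi/2$, and $\sin^2(\pi y/4)\le y/2$ for $0\le y\le1$. Hence

$$\|(V_t-iV_s)\rho^{1/2}\|_2^2=4\,{\rm Tr}\,\rho\sin^2\frac{\pi(1-\bar\chi)}4\le2Q,$$

where $Q={\rm Tr}\,\rho(1-\chi)$ is the probability of lying outside the ball. The thermal density is $(\pi\nu)^{-3/2}e^{-r^2/\nu}$, so Markov's inequality for $e^{r^2/2\nu}$ gives $Q\le2^{3/2}e^{-\Lambda/2}$.

Inserting this and Eq. (C4) into Eq. (3), with $\|A+B\|_2^2\le2\|A\|_2^2+2\|B\|_2^2$, yields

$$\mathbb E\,\varepsilon\le\tfrac35Q+C\alpha\Lambda\sqrt\zeta .$$

This proves Eq. (9).

## Appendix D: Proof of the speed limit

**A gate that works at $\bar n$ also works at a higher occupation.** By Eq. (2), $1-\mathcal F$ is the thermal average of shell errors. These lie in $[0,1]$ and do not depend on temperature.

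We claim that $\mathcal F\ge7/8$ in the thermal state with parameter $\nu_\varepsilon$. If $\nu_\varepsilon=\nu$, this follows from $\varepsilon\le1/10$. Otherwise the new occupation is $\bar n'=\bar n\ln(1/\varepsilon)/96>\bar n$, and we put $K=(\bar n/2)\ln(1/\varepsilon)$.

For $N\le K$, the probability of shell $N$ grows by at most $p^{-K}\le e^{K/\bar n}=\varepsilon^{-1/2}$. The shells $N>K$ have total probability at most $3\bar n'/K=1/16$. Thus $1-\mathcal F\le\frac54\sqrt\varepsilon+\frac1{16}\le\frac18$, as claimed. From now on, $\rho$ is the thermal state with parameter $\nu_\varepsilon$.

**The gate must differ from a local one.** Let $U_{\rm loc}$ be the product of the single-qubit pulses. Define $\hat\rho=\rho\otimes\mathbb 1/4$ and $\eta=\|(W-U_{\rm loc})\hat\rho\|_1$. Then $\|(W-U_{\rm loc})\hat\rho^{1/2}\|_2^2\le2\eta$.

Equations (2) and (4), with the triangle and Cauchy–Schwarz inequalities, give

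$$\sqrt{\mathcal F}\le\sqrt{5/8}+\sqrt{2\eta}.$$

Since $\mathcal F\ge7/8$, we must have $\eta>1/100$.

**Collisions build up $\eta$ slowly.** The pulses commute with $\hat\rho$. We can therefore telescope over the $L+1$ intervals between them and apply Eq. (A1) in each spin channel. This gives

$$\frac1{100}<\eta\le\frac{C\,\beta_{\max}}{\nu_\varepsilon^2}\Big[\frac{L+1}{\nu_\varepsilon}+(1+u)\,T\Big].$$

The bound $\beta_{\max}\le1$ proves Eq. (11). When the speed is also bounded, $\beta_{\max}\le(1+u)\,a\sqrt{\nu_\varepsilon}$, which proves Eq. (12).
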